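\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Full Spark Harmonic Frames by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse signal processing calls for explicit matrices whose maximal square
submatrices are all invertible. For a discrete Fourier transform matrix of prime
power order $N$, a set of rows has this property exactly when its indices are
uniformly distributed over the divisors of $N$. Earlier proofs of this theorem
evaluate a Schur polynomial and appeal to the irreducibility of a cyclotomic
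polynomial. We give a short, self-contained proof that needs neither, and that
uses no determinants. Sufficiency comes from taking finite differences of a
polynomial, and necessity comes from a single rank estimate.
\end{abstract}

\section{Overview}

In compressed sensing, one hopes to identify a sparse vector $x\in\C^N$ from a
short list of measurements $\Phi x\in\C^M$. Small sets of dependent columns stand
in the way, and so the best one can ask is that every $M$ columns of $\Phi$ be
linearly independent. Such a matrix is called a \emph{full spark frame}. Since
this property is hard to test in general, it is useful to have families of
matrices in which it can be recognized at a glance.

Harmonic frames supply such a family. Put $\omega:=e^{-2\pi i/N}$, identify
$\Z_N$ with $\{0,\ldots,N-1\}$, and take a set $\cM\subseteq\Z_N$ of size
$M\geq1$. The \emph{harmonic frame} with rows $\cM$ is
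\[
\Phi:=(\omega^{mk})_{m\in\cM,\,k\in\Z_N},
\]
and $\Phi_\cK$ denotes its submatrix with columns in $\cK$. A theorem of
Chebotar\"ev (see~\cite{SL}) says that $\Phi$ is always full spark when $N$ is
prime. For other $N$, one must keep track of the counts
\[
n_d(a):=\big|\{m\in\cM: m\equiv a \bmod d\}\big|.
\]

\begin{defn}
The set $\cM$ is \emph{uniformly distributed over the divisors of $N$} if every
divisor $d$ of $N$ satisfies
\begin{equation}
\label{eq.uniform}
|n_d(a)-n_d(b)|\leq1\qquad\text{for all }a,b\in\Z.
\end{equation}
\end{defn}

As the $d$ counts sum to $M$, this is the same as asking that each of them be
$\lfloor M/d\rfloor$ or $\lceil M/d\rceil$. Our subject is the following
characterization from Mixon's thesis. It is due to Alexeev, Cahill and
Mixon~\cite{ACM} and to Osgood, Siripuram and Wu~\cite{OSW}:

\begin{thm}[Theorem 19 in \cite{Mixon}]
\label{thm.main}
When $N$ is a prime power, the harmonic frame with rows $\cM$ is full spark if
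and only if $\cM$ is uniformly distributed over the divisors of $N$. The ``only
if'' direction holds for every $N$.
\end{thm}

The thesis collects several independent results, and we treat this one, the
centerpiece of its full spark constructions, as its main theorem. We make no
claim on the others. In particular, its Steiner equiangular tight frames are
already verified by a direct calculation of inner products, and its hardness
result for testing full spark also follows from a deterministic reduction of
Khachiyan~\cite{Khachiyan}.

The proofs of sufficiency that we know of all follow one plan. They factor
\[
\det(z_v^{m_u})_{u,v=1}^M=S(z_1,\ldots,z_M)\prod_{u<v}(z_v-z_u),
\]
where $m_1<\cdots<m_M$ are the members of $\cM$, and then they use the evaluation
\begin{equation}
\label{eq.schur}
S(1,\ldots,1)=\prod_{u<v}\frac{m_v-m_u}{v-u}
\end{equation}
of the Schur polynomial $S$. If $N$ is a power of $p$, the irreducibility of the
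$N$th cyclotomic polynomial shows that a vanishing minor forces $p$ to divide
\eqref{eq.schur}, and a count of the factors of $p$ rules this out. In
\cite{ACM,Mixon}, the identity \eqref{eq.schur} is derived with differential
operators in $M$ variables, following Tao~\cite{Tao}. The shortest account we
know is the recent one of Badalucco and Franchi~\cite[Theorem 3.2]{BF}, who quote
\eqref{eq.schur} from~\cite{OSW}.

We start instead from the proof of Chebotar\"ev's theorem found by
Frenkel~\cite{Frenkel} and by Goldstein, Guralnick and Isaacs~\cite{GGI}. From
it, we borrow the idea of viewing a dependence among rows as a polynomial with
$M$ terms whose $M$ roots merge modulo $\omega-1$. Frenkel finishes with a bound
on the multiplicity of a root over $\mathbb{F}_p$, which requires degree less
than $p$. Our contribution is to replace this step with a linear functional that
isolates one coefficient and annihilates every multiple of $(z-1)^M$. This works
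for all prime powers at once.

In the next section, we build the polynomials that define these functionals. In
Section~\ref{sec.proof}, we prove both directions of Theorem~\ref{thm.main}.
Beyond linear algebra and elementary arithmetic, we only use the fact that a
finitely generated additive subgroup of $\C$ is isomorphic to $\Z^t$ for some
$t\geq0$.

\section{A brief review of integer-valued polynomials}

A polynomial $P$ with rational coefficients is \emph{integer-valued} if
$P(\Z)\subseteq\Z$. The finite difference $(\Delta P)(x):=P(x+1)-P(x)$ lowers
degrees and sends constants to zero, and so
\begin{equation}
\label{eq.difference}
(\Delta^MP)(x)=\sum_{i=0}^M(-1)^{M-i}\binom{M}{i}P(x+i)=0
\qquad\text{whenever }\deg P<M.
\end{equation}
We want an integer-valued polynomial of such a degree that singles out one member
of $\cM$, even modulo $p$. Uniform distribution allows Lagrange's polynomial to
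do the job. The following lemma and its proof are a one-prime version of part of
Lemma~1 of Volkov and Petrov~\cite{VP}, who work over the Gaussian integers:

\begin{lem}
\label{lem.lagrange}
Let $N$ be a power of a prime $p$, and let $\cM$ be uniformly distributed over
the divisors of $N$. For each $m\in\cM$, there is an integer-valued polynomial
$P$ of degree $M-1$ that vanishes on $\cM\setminus\{m\}$ and has $p\nmid P(m)$.
\end{lem}

\begin{proof}
Define
\[
Q(x):=\prod_{m'\in\cM\setminus\{m\}}(x-m'),
\]
and let $p^e$ be the largest power of $p$ dividing $Q(m)$. We may take
$P:=Q/p^e$, provided $p^e$ divides $Q(x)$ for every integer $x$.

Let $d$ be any power of $p$. Then \eqref{eq.uniform} holds, by assumption if
$d\leq N$, and because every count is $0$ or $1$ if $d>N$. Exactly $n_d(m)-1$ of
the factors in $Q(m)$ are multiples of $d$, and $Q(x)$ has at least as many such
factors: it has the same number if $x\equiv m\bmod d$, and otherwise it has
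$n_d(x)\geq n_d(m)-1$. Summing over $d=p,p^2,\ldots$ gives $p^e\mid Q(x)$.
\end{proof}

\begin{exmp}
The set $\cM=\{0,1,3\}$ is uniformly distributed over the divisors of $8$. For
$m=3$, the lemma produces $P(x)=x(x-1)/2$, whose values on $\cM$ are $0,0,3$. A
polynomial with integer coefficients could not serve here, since its values at
$1$ and $3$ would have the same parity.
\end{exmp}

\section{Characterizing full spark harmonic frames}
\label{sec.proof}

With the polynomials of the previous section in hand, we turn to the
characterization. For an additive subgroup $A\subseteq\C$, we write $A[z]$ for
the polynomials with coefficients in $A$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
($\Leftarrow$)
Let $N$ be a power of a prime $p$, and pick $\cK\subseteq\Z_N$ of size $M$.
Suppose the rows of $\Phi_\cK$ satisfy a linear relation with coefficients
$c_m\in\C$, that is,
\[
f(z):=\sum_{m\in\cM}c_mz^m
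\]
vanishes at $\omega^k$ for every $k\in\cK$. Let $A$ be the additive subgroup of
$\C$ generated by the finitely many numbers $\omega^jc_m$, and note that $A$ is
closed under multiplication by $\Z[\omega]$. We will show that $A=\{0\}$.

The monic polynomial $\prod_{k\in\cK}(z-\omega^k)$ divides $f$ and has
coefficients in $\Z[\omega]$, so long division gives a quotient $g\in A[z]$.
Since each $\omega^k$ is congruent to $1$ modulo $\omega-1$ in $\Z[\omega]$, we
may write
\begin{equation}
\label{eq.split}
f(z)=(z-1)^Mg(z)+(\omega-1)h(z),\qquad h\in A[z].
\end{equation}
Fix $m\in\cM$, take $P$ from Lemma~\ref{lem.lagrange}, and define a $\C$-linear
functional $L\colon\C[z]\to\C$ by
\[
L(z^j):=P(j),\qquad j=0,1,2,\ldots
\]
Then $L(f)=P(m)c_m$ because $P$ vanishes on the rest of $\cM$, and $L(h)\in A$
because $P$ is integer-valued. Also, $L(z^j(z-1)^M)=(\Delta^MP)(j)=0$ for every
$j$ by \eqref{eq.difference}. Applying $L$ to \eqref{eq.split} therefore gives
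\[
P(m)c_m\in(\omega-1)A.
\]
As $P(m)$ is invertible modulo $p$, it follows that $c_m\in(\omega-1)A+pA$. This
holds for every $m\in\cM$, and the group on the right is closed under
multiplication by $\omega$. Hence $A=(\omega-1)A+pA$, and substituting this
identity into itself repeatedly gives
\[
A=(\omega-1)^NA+pA.
\]
Since $N$ is a power of $p$, we have $(z-1)^N\equiv z^N-1\bmod p$, and so
$(\omega-1)^N\in p\Z[\omega]$. Thus $A=pA$. But $A\cong\Z^t$, which forces $t=0$.
Every $c_m$ is therefore zero, and $\Phi_\cK$ is invertible.

\medskip
($\Rightarrow$)
Let $N$ be arbitrary, and suppose \eqref{eq.uniform} fails for a divisor $d$.
Then there are integers $a$, $b$ and $q$ with $n_d(b)<q<n_d(a)\leq N/d$. Consider
the $qd$ distinct columns indexed by
\[
\cK:=\{k+jN/d:\ 0\leq k<q,\ 0\leq j<d\}.
\]
If $m\equiv r\bmod d$, then
\[
\omega^{m(k+jN/d)}=\omega^{mk}\,\omega^{rjN/d},
\]
so row $m$ of $\Phi_\cK$ is the image of $(\omega^{mk})_{k=0}^{q-1}\in\C^q$ under
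a linear map that depends only on $r$. The $n_d(r)$ rows in this class thus span
at most $q$ dimensions, and
\[
\operatorname{Rank}(\Phi_\cK)\leq\sum_{r=0}^{d-1}\min\{n_d(r),q\}<\min\{M,qd\}.
\]
Here, the sum is less than $M$ because $q<n_d(a)$, and it is less than $qd$
because $n_d(b)<q$. Any $qd$ columns of a full spark frame have rank
$\min\{M,qd\}$, so $\Phi$ is not full spark.
\end{proof}

Choosing columns from cosets of $\langle N/d\rangle$ is a familiar way to lose
rank~\cite{ACM,DV,Mixon}. The argument in~\cite{Mixon} treats a class with too
many rows, and it reaches a class with too few rows by first proving that full
spark is preserved when $\cM$ is replaced by its complement. By allowing
$\Phi_\cK$ to be rectangular, we cover both cases with one estimate.

When $N$ is prime, Lemma~\ref{lem.lagrange} is immediate with $P=Q$, and so the
first half of the proof establishes Chebotar\"ev's theorem on its own. Notice
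also that the roots $\omega^k$ were only required to be distinct in order to
factor $f$. Under the hypotheses of Lemma~\ref{lem.lagrange}, the same argument
therefore shows that a nonzero polynomial with exponents in $\cM$ has fewer than
$M$ zeros among the $N$th roots of unity, even when they are counted with
multiplicity.

Finally, the method stops at prime powers, since $\omega-1$ is a unit of
$\Z[\omega]$ as soon as $N$ has two distinct prime factors. Some restriction is
unavoidable: as observed in~\cite{Mixon}, the set $\{0,1,3,4\}$ is uniformly
distributed over the divisors of $10$, and yet its harmonic frame is not full
spark.

\begin{thebibliography}{99}

\bibitem{ACM}
B.~Alexeev, J.~Cahill, D.~G.~Mixon,
Full spark frames,
J. Fourier Anal. Appl. 18 (2012) 1167--1194.

\bibitem{BF}
V.~Badalucco, L.~Franchi,
Fractal uncertainty principle over $\mathbb{Q}_p$,
arXiv:2607.11534 (2026).

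\bibitem{DV}
S.~Delvaux, M.~Van Barel,
Rank-deficient submatrices of Fourier matrices,
Linear Algebra Appl. 429 (2008) 1587--1605.

\bibitem{Frenkel}
P.~E.~Frenkel,
Simple proof of Chebotar\"ev's theorem on roots of unity,
arXiv:math/0312398 (2003).

\bibitem{GGI}
D.~Goldstein, R.~M.~Guralnick, I.~M.~Isaacs,
Inequalities for finite group permutation modules,
Trans. Amer. Math. Soc. 357 (2005) 4017--4042.

\bibitem{Khachiyan}
L.~Khachiyan,
On the complexity of approximating extremal determinants in matrices,
J. Complexity 11 (1995) 138--153.

\bibitem{Mixon}
D.~G.~Mixon,
Sparse Signal Processing with Frame Theory,
Ph.D. thesis, Princeton University, 2012, arXiv:1204.5958.

\bibitem{OSW}
B.~Osgood, A.~Siripuram, W.~Wu,
Discrete sampling and interpolation: Universal sampling sets for discrete
bandlimited spaces,
IEEE Trans. Inform. Theory 58 (2012) 4176--4200.

\bibitem{SL}
P.~Stevenhagen, H.~W.~Lenstra,
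Chebotar\"ev and his density theorem,
Math. Intelligencer 18 (1996) 26--37.

\bibitem{Tao}
T.~Tao,
An uncertainty principle for cyclic groups of prime order,
Math. Res. Lett. 12 (2005) 121--127.

\bibitem{VP}
V.~V.~Volkov, F.~V.~Petrov,
On the interpolation of integer-valued polynomials,
J. Number Theory 133 (2013) 4224--4232, arXiv:1108.3212.

\end{thebibliography}

\end{document}
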